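\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\PP}{\operatorname{P}}
\newcommand{\PE}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gauss}{\operatorname{N}}
\newcommand{\plim}{\stackrel{\mathrm{P}}{\longrightarrow}}
\newcommand{\dlim}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\Aset}{\mathsf{A}}
\newcommand{\Cset}{\mathsf{C}}
\newcommand{\Wset}{\mathsf{W}}
\newcommand{\Xset}{\mathsf{X}}
\newcommand{\lone}{\mathsf{L}^1}
\newcommand{\ltwo}{\mathsf{L}^2}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\begin{center}
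{\bf\Large A short proof of the limit theorems for weighted samples in Sequential Monte Carlo}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sequential Monte Carlo algorithms transform a weighted sample by mutation and by resampling. \citet{dm05} showed, under first and second moment conditions only, that both operations preserve consistency and asymptotic normality. They deduced a central limit theorem for particle filters with adaptive resampling. Their proof develops a limit theory for martingale arrays and checks its hypotheses separately for each operation.

We give a short self-contained proof. One law of large numbers, applied to the weights, gives consistency. Applied to the squared weights, it supplies the two facts from which McLeish's product formula yields the Gaussian limit. No Lindeberg condition is checked, no stopping time is used, and no central limit theorem is quoted. A few of the original statements need amending, and we show why by examples.
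\end{abstract}

\noindent{\bf Short title:} A short proof of the SMC limit theorems.

\section{Introduction}

A sequential Monte Carlo (SMC) algorithm follows a sequence of probability distributions with a population of weighted points, called particles. It combines two operations. \emph{Mutation} moves each particle with a Markov kernel and corrects its weight. \emph{Resampling} replaces the population by an equally weighted one, in which heavy particles are duplicated and light ones tend to disappear. In practice one resamples only when the weights have become uneven \citep{lc98}, so the analysis has to follow the weights from one step to the next.

A central limit theorem (CLT) for such systems was obtained by \citet{dg99}; see \citet{delmoral04} for the general theory. \citet{chopin04} and \citet{kunsch05} gave proofs by induction on the steps of the algorithm, and the former allows unbounded weights with moments of order $2+\delta$. \citet{dm05} isolated two properties of a weighted sample, consistency and asymptotic normality, and proved that each operation preserves them without any such extra moment. A revised version appeared as \citet{dm08}. We write DM for the 2005 preprint, and all our comments on wording refer to that text.

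The proofs we know at this level of generality have two stages. One first proves, or quotes, a law of large numbers and a conditional CLT for triangular arrays. DM do this for martingale arrays, through five auxiliary results. The simplest treatment known to us, \citet[Chapter 9]{cmr05}, uses conditionally independent arrays; see also \citet{rj22}. One then checks a negligibility or Lindeberg condition for each operation, by a new truncation each time. A different route, through a martingale representation of the whole error, is taken by \citet{cl13}.

The purpose of this paper is to shorten the first stage and to remove the truncations from the second. We prove one law of large numbers for conditionally independent draws. It asks that the weights be uniformly small and that the conditional mean of the empirical measure converge. For both operations, this is a restatement of what is assumed about the input sample. Used with the weights, the law gives consistency. Used with the \emph{squared} weights, it gives the two auxiliary conditions in the definition of asymptotic normality. It also shows that the terms $U_j$ of the new sampling error satisfy
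\[
\sum_j U_j^2\plim s^2,\qquad \max_j|U_j|\plim 0 .
\]
By these two limits, $\exp(\rmi u\sum_jU_j)$ is close to $\rme^{-u^2s^2/2}\prod_j(1+\rmi uU_j)$. The product has conditional mean one, and the CLT follows. A single truncation thus serves the whole paper, and the only limit theorems taken from outside are dominated convergence, Slutsky's lemma and L\'evy's continuity theorem.

The ingredients are classical. The product is the device of \citet{mcleish74}, which goes back to \citet{sz47}; its use for mixing convergence follows \citet[Chapter 3]{hh80}. The link between a CLT and a law of large numbers for squares is Raikov's \citep[see][]{gk54}. The definitions, the theorems, and the splitting of the error into an inherited part and a new part come from DM and the earlier papers above. Our contribution is the observation that the squared weights, which must be tracked anyway, already provide everything the product needs.

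Theorems 1--6 below correspond to Theorems 1--6 of DM. Three assertions of DM are false as printed. They concern mixing convergence, arbitrary unbiased resampling schemes, and ties at the resampling threshold. We give a counterexample to each, and prove each under the hypothesis that the original argument tacitly uses. The remarks also record some corrections to the variance formulas and to the classes of test functions. We claim no priority for these amendments.

Section \ref{sec:def} gives the definitions, Section \ref{sec:main} states the results on mutation and resampling, and Section \ref{sec:ssm} treats adaptive resampling in state-space models. The two propositions on which everything rests are proved in Appendix \ref{app:arrays} and applied in the remaining appendices.

\section{Notations and Definitions}
\label{sec:def}

All random variables live on one probability space, all functions are measurable, and limits are taken as $N\to\infty$. A \emph{weighted sample} on a measurable space $\Xi$ is an array $\{(\xi_{N,i},\omega_{N,i})\}_{1\le i\le M_N}$ of random points and nonnegative weights, with $M_N$ deterministic and $\Omega_N=\sum_i\omega_{N,i}>0$. Given positive numbers $a_N\to\infty$, put
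\[
\nu_N=\sum_i\frac{\omega_{N,i}}{\Omega_N}\,\delta_{\xi_{N,i}},\qquad
\gamma_N=\sum_i\Big(\frac{a_N\omega_{N,i}}{\Omega_N}\Big)^2\delta_{\xi_{N,i}} .
\]
Let $\nu$ be a probability measure and $\gamma$ a finite measure on $\Xi$. Let $\Cset,\Aset\subseteq\lone(\nu)$ and $\Wset\subseteq\lone(\gamma)$ be sets of real functions.

\begin{defi}
The sample is \emph{consistent} for $(\nu,\Cset)$ if $\nu_N(f)\plim\nu(f)$ for all $f\in\Cset$ and $\max_i\omega_{N,i}/\Omega_N\plim0$.
\end{defi}

\begin{defi}
A set of real functions is \emph{proper} if it is a vector space, contains the constants, and contains $f$ whenever it contains some $g$ with $|f|\le|g|$.
\end{defi}

\begin{defi}
The sample is \emph{asymptotically normal} for $(\nu,\Aset,\Wset,\sigma,\gamma,\{a_N\})$ if
\begin{align}
&a_N\{\nu_N(f)-\nu(f)\}\dlim\gauss(0,\sigma^2(f))&&\text{for all }f\in\Aset,\label{AN1}\\
&\gamma_N(f)\plim\gamma(f)&&\text{for all }f\in\Wset,\label{AN2}\\
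&a_N\max_i\omega_{N,i}/\Omega_N\plim0.\label{AN3}
\end{align}
\end{defi}

A convergence $X_N\dlim\gauss(0,s^2)$ is \emph{mixing} if it holds under $\PP(\cdot\,|\,B)$ for every event $B$ of positive probability. Equivalently, $\PE[Y\rme^{\rmi uX_N}]\to\PE[Y]\rme^{-u^2s^2/2}$ for all bounded $Y$ and real $u$. Slutsky's lemma applies under each $\PP(\cdot\,|\,B)$, so it preserves mixing. We call an asymptotically normal sample mixing if \eqref{AN1} is mixing.

A \emph{step} of the algorithm draws new particles $\tilde\xi_{N,j}$, $1\le j\le\tilde M_N$, with a prescribed conditional law given a $\sigma$-field $\mcf_N$. This is the $\sigma$-field generated by the input sample, or any larger one. We write $\PE_N$, $\PP_N$ and $\Var_N$ for conditioning on $\mcf_N$, and $\tilde\Omega_N$, $\tilde\nu_N$, $\tilde\gamma_N$ for the quantities attached to the output. For $J\ge0$, let $\mcf_{N,J}$ be generated by $\mcf_N$ and the $\tilde\xi_{N,j}$ with $j\le J\wedge\tilde M_N$. The step is \emph{nested} if
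\begin{equation}\label{nested}
\mcf_{N,J}\subseteq\mcf_{N+1,J}\qquad\text{for all }N\text{ and }J .
\end{equation}
This is the condition of Corollary 11 of DM, and it is needed only for mixing. It holds, for instance, if each run of the algorithm uses fresh random numbers, because $\mcf_N$ can then include all runs of smaller index.

\section{Main results}
\label{sec:main}

\subsection{Mutation}

Let $R$ be a Markov kernel and $L$ a finite kernel from $\Xi$ to $\tilde\Xi$, with $L(x,dy)=W(x,y)R(x,dy)$ for a real function $W\ge0$. Write $Rg(x)=\int R(x,dy)g(x,y)$. A function $f$ on $\tilde\Xi$ is regarded as a function of $y$, so that $Lf=R(Wf)$. Assume $0<z<\infty$, where $z=\nu(L1)$. The new target is $\mu=\nu L/z$.

Each particle has $\alpha_N\ge1$ children. Thus $\tilde M_N=\alpha_NM_N$, and child $j$ has parent $i(j)=\lceil j/\alpha_N\rceil$. Given $\mcf_N$, the children are independent, with
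\[
\tilde\xi_{N,j}\sim R(\xi_{N,i(j)},\cdot),\qquad
\tilde\omega_{N,j}=\omega_{N,i(j)}\,W(\xi_{N,i(j)},\tilde\xi_{N,j}).
\]
Should all the new weights vanish, they are reset to $1$. The probability of this will be seen to tend to zero.

\begin{thm}\label{thm:mutLLN}
Let the input be consistent for $(\nu,\Cset)$, where $\Cset$ is proper and $L1\in\Cset$. Then $\tilde\Cset=\{f\in\lone(\mu):L|f|\in\Cset\}$ is proper, and the mutated sample is consistent for $(\mu,\tilde\Cset)$.
\end{thm}

\begin{thm}\label{thm:mutCLT}
In addition, let the input be asymptotically normal for $(\nu,\Aset,\Wset,\sigma,\gamma,\{a_N\})$, where $\Wset$ is proper and $R(W^2)\in\Wset$, and let $\alpha_N\to\alpha\in[1,\infty]$. Write $\bar f=f-\mu(f)$. Then the mutated sample is asymptotically normal for $(\mu,\tilde\Aset,\tilde\Wset,\tilde\sigma,\tilde\gamma,\{a_N\})$, where
\begin{align*}
\tilde\Aset&=\{f\in\lone(\mu):R(W^2f^2)\in\Wset,\ L\bar f\in\Aset\},\\
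\tilde\Wset&=\{f\in\lone(\mu):R(W^2|f|)\in\Wset\},\\
\tilde\sigma^2(f)&=z^{-2}\Big(\sigma^2(L\bar f)+\alpha^{-1}\gamma R\big[(W\bar f-L\bar f)^2\big]\Big),\\
\tilde\gamma(f)&=z^{-2}\alpha^{-1}\gamma R(W^2f).
\end{align*}
The set $\tilde\Wset$ is proper. If $\Aset$ is proper and $L1\in\Aset$, then $\tilde\Aset$ contains the proper set
\[
\tilde\Aset_0=\{f\in\lone(\mu):R(W^2f^2)\in\Wset,\ L|f|\in\Aset\}.
\]
If the input is mixing and the step is nested, the output is mixing.
\end{thm}

\begin{ex}[Importance sampling]\label{ex:IS}
Let $\Xi$ be a single point, carrying $N$ particles of weight $1$. This sample is consistent, asymptotically normal and mixing, with $a_N=N^{1/2}$, $\sigma=0$ and $\gamma=\nu$. Take $\alpha_N=1$, $L=\mu$ and $R=\pi$, with $W=d\mu/d\pi$. Mutation is then importance sampling from $\pi$. The theorems give consistency on $\lone(\mu)$, and the usual CLT with variance $\pi(W^2\bar f^2)$ when $\pi(W^2(1+f^2))<\infty$.
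\end{ex}

\begin{rem}
DM take $a_N=M_N^{1/2}$ and the class $\tilde\Aset_0$. They omit the condition $L1\in\Aset$, without which $\tilde\Aset_0$ does not contain the constants. They also print $f$ for $\bar f$ in the second term of the variance; their proof assumes $\mu(f)=0$, where the two agree.

DM include mixing in the definition of asymptotic normality. It is not preserved unless the samples for different $N$ are suitably related. In Example \ref{ex:IS}, take $\mu=\pi=\gauss(0,1)$ and
\[
\tilde\xi_{N,j}=G_j-N^{-1}(G_1+\dots+G_N)+N^{-1/2}G_0,
\]
where $G_0,G_1,\dots$ are independent standard Gaussians. For each $N$, these particles are independent with law $\mu$. But $N^{-1/2}\sum_j\tilde\xi_{N,j}=G_0$ for all $N$, and this sequence is not mixing.
\end{rem}

\subsection{Resampling}

Resampling selects $\tilde M_N$ of the existing particles, with repetition, and gives each the weight $1$. We assume throughout that $\tilde M_N\to\infty$, as consistency requires. A scheme is \emph{unbiased} if $\PE_N\tilde\nu_N(f)=\nu_N(f)$ for all $f$.

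Two unbiased schemes are of particular interest. Both start with $\bar M_N$ copies determined by the input, which leave the remainder
\begin{equation}\label{remainder}
r_N=\nu_N-\tilde M_N^{-1}\sum_{j\le\bar M_N}\delta_{\tilde\xi_{N,j}},\qquad r_N(1)=1-\bar M_N/\tilde M_N .
\end{equation}
Both then draw the other particles, if any, conditionally independently from $r_N/r_N(1)$. \emph{Multinomial} resampling makes no copies. \emph{Residual} resampling makes $\lfloor\tilde M_N\omega_{N,i}/\Omega_N\rfloor$ copies of $\xi_{N,i}$. The copies are $\mcf_N$-measurable, so in both schemes all $\tilde M_N$ particles are conditionally independent.

\begin{thm}\label{thm:resLLN}
Let the input be consistent for $(\nu,\Cset)$, with $\Cset$ proper, and let the scheme be unbiased. The output is consistent for $(\nu,\Cset)$ if and only if
\begin{equation}\label{V}
\Var_N\tilde\nu_N(b)\plim0\qquad\text{for every bounded }b .
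\end{equation}
This holds if the new particles are conditionally independent, and more generally if
\begin{equation}\label{sequential}
\sum_j\PE[b(\tilde\xi_{N,j})\,|\,\mcf_{N,j-1}]=\tilde M_N\,\nu_N(b)\qquad\text{for every bounded }b .
\end{equation}
\end{thm}

\begin{rem}
DM assert consistency for every unbiased scheme, but their proof uses \eqref{sequential}. Unbiasedness is not enough: one could draw a single particle from $\nu_N$ and repeat it $\tilde M_N$ times. This example is in \citet{gcw19}, and \citet{dcm05} show that systematic resampling can also violate \eqref{V}.
\end{rem}

\begin{thm}\label{thm:multi}
Let the input be consistent for $(\nu,\Cset)$, with $\Cset$ proper, and asymptotically normal for $(\nu,\Aset,\Wset,\sigma,\gamma,\{a_N\})$. Suppose $a_N^2/\tilde M_N\to\beta\in[0,\infty]$. Put $\tilde a_N=a_N$ if $\beta<1$ and $\tilde a_N=\tilde M_N^{1/2}$ otherwise. Then the output of multinomial resampling is asymptotically normal for $(\nu,\tilde\Aset,\Cset,\tilde\sigma,(\beta\wedge1)\nu,\{\tilde a_N\})$, where $\tilde\Aset=\{f\in\Aset:f^2\in\Cset\}$ and
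\[
\tilde\sigma^2(f)=(\beta\wedge1)\Var_\nu(f)+(\beta^{-1}\wedge1)\,\sigma^2(f).
\]
If $\Aset$ is proper, so is $\tilde\Aset$. If the input is mixing and the step is nested, the output is mixing.
\end{thm}

For residual resampling, put $\rho(t)=1-\lfloor t\rfloor/t$ for $0<t<\infty$, with $\rho(0)=1$ and $\rho(\infty)=0$.

\begin{thm}\label{thm:resid}
Keep the hypotheses of Theorem \ref{thm:multi}. Suppose that $\omega_{N,i}=\Phi(\xi_{N,i})$, where $\Phi>0$ and $1/\Phi\in\Cset$, and that $\tilde M_N/M_N\to\ell\in[0,\infty]$. Put $\lambda=\ell\,\nu(1/\Phi)$ and assume $\nu(\lambda\Phi\in\{1,2,\dots\})=0$. Then the conclusions of Theorem \ref{thm:multi} hold for residual resampling, with $\Var_\nu(f)$ replaced by
\[
\min_{c\in\mathbb{R}}\nu\big(q\,(f-c)^2\big),\qquad\text{where }q=\rho(\lambda\Phi).
\]
\end{thm}

\begin{rem}
If $\nu(q)>0$, the minimum is attained at $c=\nu(qf)/\nu(q)$. This is the formula of DM, except that the ratio $\lfloor t\rfloor/t$ is inverted in their statement; it appears correctly in their Lemma 12.
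\end{rem}

\section{An application to state-space models}
\label{sec:ssm}

Consider a Markov chain $\{X_k\}$ on $\Xset$ with kernel $Q$, observed through likelihoods $g_k$. Let $\phi_k$ be the law of $(X_1,\dots,X_k)$ given the first $k$ observations, which are held fixed. Then
\begin{equation}\label{flow}
\phi_k=\phi_{k-1}L_{k-1}/z_k,\qquad 0<z_k<\infty,
\end{equation}
for example with $L_{k-1}f(x_{1:k-1})=\int Q(x_{k-1},dx_k)g_k(x_k)f(x_{1:k})$. We use only \eqref{flow}, so other kernels, such as those of resample-move algorithms, are allowed. Choose Markov kernels $R_k$ with $L_k(x,dy)=W_k(x,y)R_k(x,dy)$, and a threshold $\kappa\ge0$.

At time $k\ge2$, mutate the current sample with $(L_{k-1},R_{k-1})$ and one child per particle. Compute the squared coefficient of variation of the new weights,
\[
\mathrm{CV}_N^2=M_N\sum_j(\tilde\omega_{N,j}/\tilde\Omega_N)^2-1 .
\]
Draw $M_N$ particles from the mutated sample by multinomial resampling. Keep the resampled population if $\mathrm{CV}_N\ge\kappa$, and the mutated one otherwise.

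In this section, consistency for $(\phi_k,\lone(\phi_k))$ is understood to include integrable functions with values in $[0,\infty]$, with $0\cdot\infty=0$. The convention is needed because $L_{k-1}|f|$ may be infinite on a null set, and it is satisfied by an i.i.d.\ sample. The proofs of Theorems \ref{thm:mutLLN} and \ref{thm:resLLN} cover such functions unchanged, since Proposition \ref{prop:LLN} allows infinite values.

\begin{thm}\label{thm:filter}
Let the equally weighted initial sample be consistent for $(\phi_1,\lone(\phi_1))$ and asymptotically normal for $(\phi_1,\Aset_1,\Wset_1,\sigma_1,\gamma_1,\{M_N^{1/2}\})$, with $\gamma_1=\phi_1$ and $\Wset_1$ proper. For $k\ge2$, write $L,R,W$ for $L_{k-1},R_{k-1},W_{k-1}$ and $\bar f=f-\phi_k(f)$, and define
\begin{align*}
\Aset_k&=\{f\in\ltwo(\phi_k):R(W^2f^2)\in\Wset_{k-1},\ L\bar f\in\Aset_{k-1}\},\\
\Wset_k&=\{f\in\lone(\phi_k):R(W^2|f|)\in\Wset_{k-1}\},\\
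\tilde\gamma_k(f)&=z_k^{-2}\gamma_{k-1}R(W^2f),\qquad \varepsilon_k=\ind\{\tilde\gamma_k(1)\ge1+\kappa^2\},\\
\gamma_k&=\varepsilon_k\phi_k+(1-\varepsilon_k)\tilde\gamma_k,\\
\sigma_k^2(f)&=\varepsilon_k\Var_{\phi_k}(f)+z_k^{-2}\Big(\sigma_{k-1}^2(L\bar f)+\gamma_{k-1}R\big[(W\bar f-L\bar f)^2\big]\Big).
\end{align*}
Assume that $R_k(W_k^2)\in\Wset_k$ for all $k\ge1$. If $\kappa>0$, assume also that $\tilde\gamma_k(1)\ne1+\kappa^2$ for all $k\ge2$. Then each $\Wset_k$ is proper, and the sample at time $k$ is consistent for $(\phi_k,\lone(\phi_k))$ and asymptotically normal for $(\phi_k,\Aset_k,\Wset_k,\sigma_k,\gamma_k,\{M_N^{1/2}\})$. It is mixing if the initial sample is mixing and all steps are nested.
\end{thm}

\begin{proof}
Assume the result at time $k-1$. By Theorems \ref{thm:mutLLN} and \ref{thm:mutCLT}, $\Wset_k$ is proper and the mutated sample has the stated properties with $\varepsilon_k$ replaced by $0$. Since $\Aset_k\subseteq\ltwo(\phi_k)$ and $\Wset_k\subseteq\lone(\phi_k)$, Theorems \ref{thm:resLLN} and \ref{thm:multi} with $\beta=1$ show that the resampled one has them with $\varepsilon_k$ replaced by $1$.

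Condition \eqref{AN2} for the mutated sample and $f=1$ reads $1+\mathrm{CV}_N^2\plim\tilde\gamma_k(1)$. If $\kappa=0$, the algorithm always resamples, and $\varepsilon_k=1$. If $\kappa>0$, there is no tie, so $\PP(\mathrm{CV}_N\ge\kappa)\to\varepsilon_k$. In both cases the sample that is kept equals the one designated by $\varepsilon_k$ with probability tending to one. It therefore has the same limits.
\end{proof}

\begin{rem}
DM do not exclude ties, but this is necessary. Let the $X_k$ be independent fair bits, let $g_2(x)=x$ and $\kappa=1$, and propose from $Q$. At time $2$, a binomial number $B_N$ of particles have weight $1$ and the others have weight $0$. Resampling occurs when $B_N\le M_N/2$, an event whose probability tends to $1/2$. The left side of \eqref{AN2} with $f=1$ equals $1$ on this event and is close to $2$ off it, so it has no constant limit. \citet{ddj12} avoid ties by randomizing the thresholds.

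DM define $\Aset_k$ with $Lf$ in place of $L\bar f$. For a vector space $\Aset_1$, this gives the same sets as soon as $L_k1\in\Aset_k$ for all $k$, which is needed for their sets to contain the constants. Cancellations in $Lf$ can prevent these sets from being proper. We do not use properness; to obtain it, use $L|f|$ as in $\tilde\Aset_0$.
\end{rem}

\appendix

\section{Two Limit Theorems for Triangular Arrays}
\label{app:arrays}

From now on we drop the index $N$ from individual points and weights. For each $N$, let $\zeta_1,\dots,\zeta_{n_N}$ be random points of a measurable space, conditionally independent given $\mcf_N$. Let $w_1,\dots,w_{n_N}$ be nonnegative $\mcf_N$-measurable weights with $\max_jw_j\plim0$. Put
\[
\hat\Lambda_N(g)=\sum_jw_j\,g(\zeta_j),\qquad\Lambda_N(g)=\sum_jw_j\PE_Ng(\zeta_j).
\]
Let $\Lambda$ be a finite measure. Call a function $g$ with values in $[0,\infty]$ \emph{admissible} if $\Lambda(g)<\infty$ and
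\[
\Lambda_N(g')\plim\Lambda(g')\qquad\text{whenever }0\le g'\le1+g .
\]

We use two elementary facts about variables $X_N\ge0$.
\begin{itemize}
\item[(a)] If $\PE_NX_N\plim0$, then $X_N\plim0$. Indeed, $\PE(1\wedge X_N)\le\PE(1\wedge\PE_NX_N)$.
\item[(b)] The converse holds if $\PE_NX_N^2$ is bounded in probability. Indeed, for $\epsilon>0$ we have $\PE_NX_N\le\epsilon+\{\PE_NX_N^2\cdot\PP_N(X_N>\epsilon)\}^{1/2}$, and $\PP_N(X_N>\epsilon)\to0$ in mean.
\end{itemize}

\begin{prop}\label{prop:LLN}
If $g$ is admissible, then $\hat\Lambda_N(g)\plim\Lambda(g)$ and $\max_jw_jg(\zeta_j)\plim0$.
\end{prop}

\begin{proof}
Fix $K>0$ and write $g=b+t$, with $b=g\wedge K$ and $t=(g-K)^+$. By conditional independence,
\begin{equation}\label{variance}
\Var_N\hat\Lambda_N(b)\le K^2\Lambda_N(1)\max_jw_j\plim0 .
\end{equation}
Since $\Lambda_N(b)\plim\Lambda(b)$, this gives $\PE_N|\hat\Lambda_N(b)-\Lambda(b)|\plim0$. Now
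\[
|\hat\Lambda_N(g)-\Lambda(g)|+\max_jw_jg(\zeta_j)
\le|\hat\Lambda_N(b)-\Lambda(b)|+K\max_jw_j+\Lambda(t)+2\hat\Lambda_N(t).
\]
The conditional expectation of the right side converges in probability to $3\Lambda(t)$, which is arbitrarily small for large $K$. So that of the left side converges in probability to $0$, and (a) applies.
\end{proof}

\begin{prop}\label{prop:CLT}
Let $h$ be a real function such that $h^2$ is admissible and $\PE_Nh^2(\zeta_j)<\infty$ for all $j$. Put $m_j=\PE_Nh(\zeta_j)$ and assume $\sum_jw_jm_j^2\plim0$. Let
\[
S_N=\sum_jU_j,\qquad U_j=w_j^{1/2}\{h(\zeta_j)-m_j\},\qquad s^2=\Lambda(h^2).
\]
If $A_N$ is $\mcf_N$-measurable and $A_N\dlim\gauss(0,\tau^2)$, then $A_N+S_N\dlim\gauss(0,\tau^2+s^2)$. This convergence is mixing if that of $A_N$ is mixing and \eqref{nested} holds for the $\zeta_j$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:LLN} to $h^2$. The vector $(w_j^{1/2}h(\zeta_j))_j$ has squared Euclidean norm tending to $s^2$ and supremum norm tending to $0$, in probability. It differs from $(U_j)_j$ by a vector whose Euclidean norm tends to $0$ in probability. Hence
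\[
\sum_jU_j^2\plim s^2,\qquad\max_j|U_j|\plim0,\qquad\text{and so}\quad\sum_j|U_j|^3\plim0 .
\]
Fix a real $u$ and put $T_N=\prod_j(1+\rmi uU_j)$. Since $1+\rmi x=\exp\{\rmi x+x^2/2+O(|x|^3)\}$ near $0$, these limits give $T_N\rme^{-\rmi uS_N}\plim\rme^{u^2s^2/2}$. That is,
\[
D_N=\rme^{\rmi uS_N}-\rme^{-u^2s^2/2}\,T_N\plim0 .
\]
The $U_j$ are conditionally independent and centered, so
\[
\PE_NT_N=1,\qquad\PE_N|T_N|^2=\prod_j(1+u^2\PE_NU_j^2)\le\exp\{u^2\Lambda_N(h^2)\}.
\]
The last term is bounded in probability. By (b), $\PE_N|D_N|\plim0$, and therefore $\PE_N\rme^{\rmi uS_N}\plim\rme^{-u^2s^2/2}$. As this variable is bounded and $A_N$ is $\mcf_N$-measurable,
\begin{equation}\label{factor}
\PE[Y\rme^{\rmi u(A_N+S_N)}]-\rme^{-u^2s^2/2}\PE[Y\rme^{\rmi uA_N}]\to0
\end{equation}
for $Y=1$. This proves the convergence in distribution.

For mixing, we need \eqref{factor} for every bounded $Y$. For fixed $J$, we have $\PE[T_N\,|\,\mcf_{N,J}]=\prod_{j\le J\wedge n_N}(1+\rmi uU_j)\plim1$. Also $\PE[\,|D_N|\,|\,\mcf_{N,J}]\plim0$, by (a). So $\PE[\rme^{\rmi uS_N}\,|\,\mcf_{N,J}]\plim\rme^{-u^2s^2/2}$. By \eqref{nested}, the $\sigma$-fields $\mcg_p=\mcf_{p,n_p}$ increase, and $\mcg_p\subseteq\mcf_{N,n_p}$ for $N\ge p$. Taking $J=n_p$ gives \eqref{factor} for bounded $\mcg_p$-measurable $Y$. These variables are dense in $\lone(\mcg_\infty)$, where $\mcg_\infty=\bigvee_p\mcg_p$, so \eqref{factor} extends to that space. Finally, $A_N$ and $S_N$ are $\mcg_\infty$-measurable, so a general $Y$ may be replaced by $\PE[Y\,|\,\mcg_\infty]$.
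\end{proof}

\section{Proof of Theorems \ref{thm:mutLLN} and \ref{thm:mutCLT}}

The assertions about proper sets follow from the positivity of the kernels and from the inequalities $(f+f')^2\le2f^2+2f'^2$ and $|L\bar f|\le L|f|+|\mu(f)|L1$. In both proofs, $\zeta_j=(\xi_{i(j)},\tilde\xi_j)$, so that $\PE_Ng(\zeta_j)=Rg(\xi_{i(j)})$.

\begin{proof}[Proof of Theorem \ref{thm:mutLLN}]
Take $w_j=\omega_{i(j)}/(\alpha_N\Omega_N)$, so that $\max_jw_j\plim0$. Then $\Lambda_N(g)=\nu_N(Rg)$, and we set $\Lambda(g)=\nu(Rg)$. Since $\Cset$ is proper, any $g\ge0$ with $Rg\in\Cset$ is admissible. Proposition \ref{prop:LLN} with $g=W$ gives
\begin{equation}\label{Z}
Z_N=\hat\Lambda_N(W)=\frac{\tilde\Omega_N}{\alpha_N\Omega_N}\plim z>0,\qquad Z_N\max_j\frac{\tilde\omega_j}{\tilde\Omega_N}\plim0 .
\end{equation}
With $g=Wf^\pm$ for $f\in\tilde\Cset$, it gives $Z_N\tilde\nu_N(f)\plim\nu(Lf)=z\mu(f)$. Divide by $Z_N$.
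\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mutCLT}]
Now take $w_j=\{a_N\omega_{i(j)}/(\alpha_N\Omega_N)\}^2$, so that $\max_jw_j\plim0$ by \eqref{AN3}. Then $\Lambda_N(g)=\alpha_N^{-1}\gamma_N(Rg)$, and we set $\Lambda(g)=\alpha^{-1}\gamma(Rg)$. By \eqref{AN2} and the properness of $\Wset$, any $g\ge0$ with $Rg\in\Wset$ is admissible. We have
\[
Z_N^2\,\tilde\gamma_N(f)=\hat\Lambda_N(W^2f),\qquad
Z_N^2\Big(a_N\max_j\frac{\tilde\omega_j}{\tilde\Omega_N}\Big)^2=\max_jw_jW^2(\zeta_j).
\]
So \eqref{Z} and Proposition \ref{prop:LLN}, with $g=W^2f^\pm$ and $g=W^2$, give \eqref{AN2} and \eqref{AN3} for the output.

For $f\in\tilde\Aset$, put $h(x,y)=W(x,y)\bar f(y)-L\bar f(x)$. Then $Rh=0$, so all $m_j$ vanish. Moreover,
\[
R(h^2)\le R(W^2\bar f^2)\le2R(W^2f^2)+2\mu(f)^2R(W^2),
\]
so $R(h^2)\in\Wset$ and $h^2$ is admissible. Finally,
\[
Z_N\,a_N\{\tilde\nu_N(f)-\mu(f)\}=a_N\nu_N(L\bar f)+\sum_jw_j^{1/2}h(\zeta_j).
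\]
Since $L\bar f\in\Aset$ and $\nu(L\bar f)=0$, the first term on the right converges in distribution to $\gauss(0,\sigma^2(L\bar f))$. Proposition \ref{prop:CLT} and \eqref{Z} give \eqref{AN1} for the output, together with the assertion on mixing.
\end{proof}

\section{Proof of Theorems \ref{thm:resLLN} and \ref{thm:multi}}

In both proofs, $\zeta_j=\tilde\xi_j$.

\begin{proof}[Proof of Theorem \ref{thm:resLLN}]
Take $w_j=1/\tilde M_N$ and $\Lambda=\nu$. Then $\hat\Lambda_N=\tilde\nu_N$, and $\Lambda_N=\nu_N$ by unbiasedness. So every nonnegative $g\in\Cset$ is admissible. The proof of Proposition \ref{prop:LLN} uses independence only to obtain the limit \eqref{variance}. It therefore gives consistency under \eqref{V}. Conversely, if the output is consistent, $\tilde\nu_N(b)-\nu_N(b)$ is bounded and tends to $0$ in probability, which implies \eqref{V}.

Conditional independence and unbiasedness imply \eqref{sequential}. Under \eqref{sequential}, $\tilde\nu_N(b)-\nu_N(b)$ is an average of $\tilde M_N$ martingale differences. They are orthogonal, so $\Var_N\tilde\nu_N(b)\le\sup b^2/\tilde M_N$.
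\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We treat multinomial and residual resampling together, assuming that the remainder \eqref{remainder} satisfies
\begin{equation}\label{q}
r_N(g)\plim\nu(qg)\qquad\text{for all }g\in\Cset,
\end{equation}
for some function $q$ with values in $[0,1]$. For multinomial resampling, $r_N=\nu_N$ and $q=1$.

Put $\beta_N=\tilde a_N^2/\tilde M_N$, which tends to $\beta\wedge1$. For the output, \eqref{AN2} follows from $\tilde\gamma_N=\beta_N\tilde\nu_N$ and Theorem \ref{thm:resLLN}, and \eqref{AN3} holds because $\tilde a_N/\tilde M_N\to0$. The assertion on properness is immediate.

Take $w_j=(\tilde a_N/\tilde M_N)^2\,\ind\{j>\bar M_N\}$. Then $\Lambda_N=\beta_Nr_N$, and we set $\Lambda(g)=(\beta\wedge1)\nu(qg)$. By \eqref{q}, every nonnegative $g\in\Cset$ is admissible. For $f\in\tilde\Aset$, put $h=f-c$, with the constant $c$ chosen so that $\nu(qh)=0$. This $c$ minimizes $\nu(q(f-c)^2)$, and both $h^2$ and $h$ belong to $\Cset$. With $0/0=0$,
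\[
\sum_jw_jm_j^2=\beta_N\,\frac{r_N(h)^2}{r_N(1)}\plim0 .
\]
Indeed, if $\nu(q)>0$, then $r_N(h)\plim0$ and $r_N(1)\plim\nu(q)$. If $\nu(q)=0$, the ratio is at most $r_N(h^2)\plim0$.

The scheme is unbiased and the copies are $\mcf_N$-measurable, so
\[
\tilde a_N\{\tilde\nu_N(f)-\nu(f)\}=\tilde a_N\{\nu_N(f)-\nu(f)\}+\sum_jw_j^{1/2}\{h(\zeta_j)-m_j\}.
\]
Since $\tilde a_N^2/a_N^2\to\beta^{-1}\wedge1$, Proposition \ref{prop:CLT} gives \eqref{AN1} for the output, with variance
\[
(\beta^{-1}\wedge1)\,\sigma^2(f)+(\beta\wedge1)\,\nu(qh^2),
\]
together with the assertion on mixing.
\end{proof}

\section{Proof of Theorem \ref{thm:resid}}

By the preceding proof, it suffices to check \eqref{q} with $q=\rho(\lambda\Phi)$. Since $\omega_i=\Phi(\xi_i)$,
\[
r_N(g)=\nu_N\big(\rho(\lambda_N\Phi)\,g\big),\qquad\text{where}\quad
\lambda_N=\frac{\tilde M_N}{\Omega_N}=\frac{\tilde M_N}{M_N}\,\nu_N(1/\Phi)\plim\lambda
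\]
in $[0,\infty]$. Let $(V_p)$ be a decreasing base of open neighbourhoods of $\lambda$ in $[0,\infty]$, and put
\[
e_p(x)=\sup\{\,|\rho(t\Phi(x))-q(x)|:t\in V_p,\ 0<t<\infty\,\}\le1 .
\]
Because $\rho$ is right-continuous, the supremum may be taken over rational $t$, so $e_p$ is measurable. Because $\rho$ is continuous on $[0,\infty]$ except at the positive integers, $e_p\to0$ $\nu$-almost everywhere as $p\to\infty$.

Let $g\in\Cset$. On the event $\{\lambda_N\in V_p\}$, whose probability tends to one,
\[
|r_N(g)-\nu_N(qg)|\le\nu_N(e_p|g|).
\]
The right side converges in probability to $\nu(e_p|g|)$, which is arbitrarily small for large $p$ by dominated convergence. Since $\nu_N(qg)\plim\nu(qg)$, this proves \eqref{q}.\qed

\end{document}
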